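# Permanents of Hadamard Matrices, and of Orthogonal Matrices Modulo Every Integer

Claude

*Autonomous unpublished manuscript*

## Abstract

Grier and Schaeffer used linear optics to prove that the permanent of a real orthogonal matrix is #P-hard. Their matrices have entries in a number field of degree 16. As a result, their reduction works over $\mathbb F_p$ only for a set of primes of density $1/16$, and they asked whether hardness holds for all $p\ge5$.

We first give a reduction whose orthogonal matrices have entries in $\mathbb Z[1/6]$, which answers their question affirmatively. We then show that the permanent remains #P-hard, under nonadaptive Turing reductions, for *Hadamard matrices*: matrices with orthogonal rows and all entries $\pm1$.

Finally, we classify all moduli. The permanent of an orthogonal matrix over $\mathbb Z/m\mathbb Z$ is computable in polynomial time if $m=2^a$ or $m=3\cdot2^a$. For every other $m$ it is $\mathsf{Mod}_p\mathsf P$-hard for some prime $p\mid m$. In particular, Kogan's algorithm in characteristic 3 cannot be extended even to the modulus 9 unless the polynomial hierarchy collapses.

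## 1 Introduction

The permanent of an $n\times n$ matrix,
$$\operatorname{Per}(A)=\sum_{\sigma\in S_n}\prod_{i=1}^nA_{i,\sigma(i)},$$
has been the standard hard counting problem since the work of Valiant [21]. His reduction assembles a graph from local gadgets. It gives good control over individual entries, but little control over global properties such as orthogonality.

Aaronson [1] found a different proof, in which the permanent is an amplitude of a linear optical circuit. The hard matrix there is a submatrix of a unitary. Grier and Schaeffer [14] arranged for every mode to begin and end with one photon, and so obtained hardness for real orthogonal matrices themselves. They also proved $\mathsf{Mod}_p\mathsf P$-hardness over $\mathbb F_{p^4}$ for all $p\ge5$. Over $\mathbb F_p$ they obtained it for a set of primes of density $1/16$, and for $p=97$. This approach gives up control of the entries, which involve numbers such as $\sqrt{3+\sqrt6}$.

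Orthogonality does sometimes make the permanent easy. Kogan [17] gave a polynomial-time algorithm for orthogonal matrices in characteristic 3, and showed that hardness returns when $AA^T-I$ may have rank two. Further identities in that setting appear in [16].

Of the two problems left open in [14], the one on approximating positive semidefinite permanents has seen substantial progress; see Anari and Ebrahimnejad [4]. We know of no later improvement to the results on orthogonal matrices. Permanents of Hadamard matrices have been studied for their divisibility and nonvanishing [8, 23] and for faster evaluation in special cases [5], but we know of no earlier hardness result for them.

### 1.1 Results

We show that orthogonality and strong restrictions on the entries can be imposed together. As in [14], hardness means hardness with a single oracle call unless stated otherwise.

Our first result (Theorem 3) converts an integer matrix $A$ into an orthogonal matrix $O$ over $\mathbb Z[1/6]$ with $\operatorname{Per}(O)=2^{-a}3^{-b}\operatorname{Per}(A)$. Hence the permanent is #P-hard for rational orthogonal matrices, and $\mathsf{Mod}_p\mathsf P$-hard for orthogonal matrices over $\mathbb F_p$ for every prime $p\ge5$.

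Our second result (Theorem 7) is that the permanent of a Hadamard matrix is #P-hard. Equivalently, hardness persists for $N\times N$ orthogonal matrices all of whose entries are $\pm1/\sqrt N$. This is the only reduction in the paper that uses more than one oracle call. It uses polynomially many, chosen nonadaptively.

Our third result (Theorem 14) is the dichotomy for all moduli. The main case is the modulus 9. Valiant's algorithm for the permanent modulo 2 extends to every fixed power of 2, so one might expect Kogan's algorithm to extend to powers of 3. Instead, the second ternary digit of an orthogonal permanent is already hard. The same construction shows that the permanent of a unitary matrix over a finite field is hard in every odd characteristic, including 3 (Corollary 21).

### 1.2 Proof Outline

1. **A shallow rational circuit.** We embed a bounded-degree graph directly in an optical circuit of constant depth, without passing through qubits. We then use the encode-and-decode strategy of [14], with a new rational encoder. (Hardness at constant depth, with empty modes allowed, is due to Brod [7].)
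2. **Removing the zeros.** If a $p$-group acts on a matrix, the permanent modulo $p$ depends only on a smaller orbit matrix. We build Hadamard matrices whose orbit matrices contain the circuit of step 1, and apply the Chinese remainder theorem. Constant depth keeps their order polynomial.
3. **The modulus 9.** The encoder has denominators divisible by 3, so a separate argument is needed. We show that a depth-two circuit computes, modulo 9, an invariant of a 4-regular graph. This invariant evaluates networks of two-qubit projectors over $\mathbb F_3$, and we use such networks to count perfect matchings.

Section 2 fixes notation. Sections 3, 4 and 5 carry out the three steps, and Section 6 treats unitary matrices. Two gadget calculations are deferred to the appendices.

## 2 Linear Optics Primer

We use the polynomial description of linear optics; see [2]. A state of $N$ modes is a polynomial in $x_1,\dots,x_N$, where the exponent of $x_i$ counts the photons in mode $i$. A matrix $U$ acts by the substitution
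$$\varphi(U):x_i\mapsto\sum_jU_{ij}x_j .$$
Applying $U$ and then $U'$ is the same as applying $UU'$.

Give polynomials the bilinear form in which distinct monomials are orthogonal and $\langle x^\alpha,x^\alpha\rangle=\prod_i\alpha_i!$. Then $\langle x^\beta,\varphi(U)x^\alpha\rangle$ is the permanent of $U$ with row $i$ repeated $\alpha_i$ times and column $j$ repeated $\beta_j$ times. In particular, $\varphi(U^T)$ is the adjoint of $\varphi(U)$, and
$$\operatorname{Per}(U)=\langle x_1\cdots x_N,\ \varphi(U)(x_1\cdots x_N)\rangle. \tag{1}$$

A *gadget* is a circuit with private ancilla modes $y_1,\dots,y_r$, each of which starts with one photon and is postselected to end with one. It sends a polynomial $f$ in the other modes to the coefficient of $y_1\cdots y_r$ in $\varphi(U)(f\,y_1\cdots y_r)$. Gadgets with disjoint ancillas compose as linear maps, and the transposed gadget induces the adjoint map.

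Let $J$ denote an all-ones matrix. Our gates are the reflections
$$R_h=I-\tfrac2hJ$$
on $h$ modes. Negating the first row and column of $R_4$ gives
$$K=\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}.$$
A *layer* is a signed permutation matrix, a collection of $R_3$ gates on disjoint modes, or a collection of $R_4$ gates on disjoint modes. A circuit is *shallow* if it is a product of layers whose number and kinds do not depend on the input. A shallow circuit is an orthogonal matrix over $\mathbb Z[1/6]$.

We use the following classical results.

**Theorem 1** (Valiant [21, 22]; see also [6]). *The permanent of a 0–1 matrix is #P-hard. For every odd prime $p$, the permanent over $\mathbb F_p$ is $\mathsf{Mod}_p\mathsf P$-hard. For every fixed $a$, the permanent modulo $2^a$ is computable in polynomial time.*

Input matrices for our reductions have integer entries written in unary. We view such a matrix $A$ as a bipartite multigraph with $|A_{ij}|$ edges from left vertex $i$ to right vertex $j$, each carrying the sign of $A_{ij}$. Call $A$ *sparse* if every vertex has degree 1, 2 or 3. The next lemma is standard vertex splitting (compare [10]).

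**Lemma 2.** *In polynomial time, $A$ can be replaced by a sparse matrix with the same permanent. Nonnegativity is preserved.*

*Proof.* If there is an isolated vertex, output a fixed nonnegative sparse matrix of permanent zero. Otherwise, repeatedly replace a vertex $v$ of degree at least four by a path $v'wv''$ with positive edges. Give two of the old edges to $v'$ and the rest to $v''$. A perfect matching pairs $w$ with one of $v',v''$ and covers the other by an old edge. This is a sign-preserving bijection between perfect matchings. ∎

## 3 Permanents of Rational Orthogonal Matrices

This section proves the following theorem.

**Theorem 3.** *Given $A$, one can compute in polynomial time a shallow circuit $O$ and integers $a,b\ge0$ such that*
$$\operatorname{Per}(O)=2^{-a}3^{-b}\operatorname{Per}(A).$$
*In particular, the permanent of an orthogonal matrix over $\mathbb Z[1/6]$ is #P-hard.*

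### 3.1 Constructing the Optical Circuit

We begin by allowing empty modes.

**Lemma 4.** *Given a sparse matrix $A$, one can construct a shallow circuit $U$ and a set $S$ of modes such that the principal submatrix $U_{S,S}$ is $A/4$.*

*Proof.* Create one mode for each edge. Give each vertex four *ports*, namely its incident edges together with enough private dummy modes. Apply $K$ to the ports of every left vertex, negate the modes of the negative edges, and apply $K$ to the ports of every right vertex.

The first row and first column of $K$ have all entries $1/2$. So the entry from the first port of left vertex $i$ to the first port of right vertex $j$ is $A_{ij}/4$. A final permutation makes this submatrix principal. ∎

### 3.2 Postselected Rational Gadgets

We must now empty the modes outside $S$. The first tool rescales the states of a single mode.

**Lemma 5.** *The gate $R_4$, applied to a mode $x$ and three ancillas, induces*
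$$1\mapsto\tfrac14,\qquad x\mapsto\tfrac12x,\qquad x^2\mapsto\tfrac14x^2 .$$

The calculation is in Appendix A. We use this gadget to turn a quadratic form into a perfect square.

**Lemma 6.** *There is a gadget $E$, made of $R_3$ gates, $R_4$ gates and sign changes, that sends*
$$x_1x_2x_3x_4\ \mapsto\ 72^{-2}\,(x_3^2-x_4^2)^2 .$$

*Proof.* Apply $R_3$ to modes $x,y$ and an ancilla $z$. With $s=x+y+z$,
$$\varphi(R_3)(xyz)=\tfrac1{27}\bigl(27xyz-18s(xy+yz+zx)+4s^3\bigr).$$
The coefficient of $z$ is $-\tfrac19(2x^2+xy+2y^2)$. Applying Lemma 5 twice to mode $x$ turns this into
$$-\tfrac19\left(\tfrac18x^2+\tfrac14xy+\tfrac18y^2\right)=-\tfrac1{72}(x+y)^2 .$$

Do this on $(x_1,x_2)$ and on $(x_3,x_4)$, and then negate $x_4$. The state is now $72^{-2}(x_1+x_2)^2(x_3-x_4)^2$. Finally apply $R_4$ to these four modes. It sends $x_1+x_2$ to $-(x_3+x_4)$ and fixes $x_3-x_4$. ∎

Thus $E$ empties two modes and stores their photons in two others. The stored state $g=72^{-2}(x_3^2-x_4^2)^2$ satisfies
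$$\langle g,g\rangle=72^{-4}(24+16+24)=2^{-6}3^{-8}.$$

### 3.3 Completing the Reduction

*Proof of Theorem 3.* By Lemma 2, assume $A$ is sparse and $n\times n$. Take $U$ and $S$ from Lemma 4. After adding an idle mode if necessary, split the modes outside $S$ into $r$ pairs.

For each pair, apply a copy of $E$ in which the pair plays the role of $x_1,x_2$ and the modes $x_3,x_4$ are new. Next apply $U$. Then apply $E^T$ to each of the same quadruples, with new ancillas. The resulting circuit $O$ is shallow.

Let $x^S=\prod_{i\in S}x_i$. The encoders produce $x^Sg_1\cdots g_r$, where the stored states $g_i$ occupy disjoint modes on which $U$ does not act. The last stage is the adjoint of the first. By (1),
$$\operatorname{Per}(O)=\langle x^S,\varphi(U)x^S\rangle\prod_{i=1}^r\langle g_i,g_i\rangle=4^{-n}\,(2^{-6}3^{-8})^r\operatorname{Per}(A).\qquad∎$$

## 4 Permanents of Hadamard Matrices

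A *Hadamard matrix* of order $N$ is a $\pm1$ matrix $H$ with $HH^T=NI$.

**Theorem 7.** *The permanent of a Hadamard matrix is #P-hard under polynomial-time nonadaptive Turing reductions.*

Gadgets rely on zero entries to keep different parts of a circuit apart, and a Hadamard matrix has none. We will produce zeros as sums of entries that vanish modulo a prime.

### 4.1 Orbit Matrices

Let a finite abelian $p$-group $\Gamma$ act on a finite set $\Omega$. An integer matrix $B$ indexed by $\Omega$ is *invariant* if $B_{g\omega,g\omega'}=B_{\omega,\omega'}$ for all $g\in\Gamma$. Its *orbit matrix* $B^*$ is indexed by the orbits:
$$B^*_{\mathcal O,\mathcal O'}=\sum_{\omega'\in\mathcal O'}B_{\omega,\omega'}\qquad(\omega\in\mathcal O).$$
This is the matrix of $B$ acting on invariant vectors, so $(BB')^*=B^*B'^*$.

The next lemma applies the usual principle that only symmetric configurations survive modulo $p$ (see, for example, [12]).

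**Lemma 8.** *If $B$ is invariant, then $\operatorname{Per}(B)\equiv\operatorname{Per}(B^*)\pmod p$.*

*Proof.* First let $|\Gamma|=p$. Conjugation by $\Gamma$ preserves the weight of a permutation $\sigma$ of $\Omega$. Modulo $p$, we may therefore sum only over those $\sigma$ that commute with $\Gamma$.

Such a $\sigma$ permutes the fixed points and permutes the orbits of size $p$. On an orbit of size $p$ it is determined by the image of one representative $\omega$, and that orbit contributes $B_{\omega,\sigma\omega}^p\equiv B_{\omega,\sigma\omega}$. The sum is thus congruent to the product of the permanents of two diagonal blocks of $B^*$, one for the fixed points and one for the other orbits. Entries of $B^*$ from a fixed point to an orbit of size $p$ are multiples of $p$. So $B^*$ is block triangular modulo $p$, and the claim follows.

In general, pass to the orbit matrix for a subgroup $\Gamma_0$ of order $p$. It is invariant under $\Gamma/\Gamma_0$, and induction applies. ∎

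For a prime power $q\equiv3\pmod4$, let $\chi$ be the quadratic character of $\mathbb F_q$, with $\chi(0)=0$. Paley's Hadamard matrix $Q$ [18] is indexed by $\mathbb F_q\cup\{\infty\}$, with
$$Q_{\infty,\infty}=Q_{\infty,y}=1,\qquad Q_{x,\infty}=-1,\qquad Q_{x,y}=\delta_{xy}+\chi(y-x).$$
It is invariant under translations. The corresponding orbit matrix is $\left(\begin{smallmatrix}1&q\\-1&1\end{smallmatrix}\right)$, so $\operatorname{Per}(Q)\ne0$ by Lemma 8.

A smaller group of translations supplies the zeros we need.

**Lemma 9.** *Let $q=p^3$ with $p$ odd, and let $\tau:\mathbb F_q\to\mathbb F_p$ be a nonzero linear map. For every $s\in\mathbb F_p$,*
$$\sum_{\tau(z)=s}\chi(z)\equiv0\pmod p.$$

*Proof.* In $\mathbb F_q$ we have $\chi(z)=(z\cdot z^p\cdot z^{p^2})^{(p-1)/2}$, and each of the three factors is $\mathbb F_p$-linear. On the affine plane $\tau(z)=s$, this is a polynomial of degree at most $3(p-1)/2$ in two coordinates. Each monomial therefore has an exponent smaller than $p-1$, and its sum over $\mathbb F_p^2$ vanishes. ∎

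### 4.2 Preparing the Circuit

Call two matrices *equivalent* if they differ by signed permutations of rows and columns.

**Lemma 10.** *There are a positive integer $\lambda$ and Hadamard matrices $H_1,\dots,H_\ell$ with nonzero permanents, all independent of the input, with the following property. If the circuit $O$ of Theorem 3 has $N$ modes, then one can compute a factorization*
$$\lambda\,(O\oplus I_{11N})=L_1\cdots L_\ell$$
*in which each $L_j$ is equivalent, by known signed permutations, to a direct sum of copies of $H_j$.*

*Proof.* The matrix $K\oplus K\oplus K$ sends the all-ones vector to $2(e_1+e_5+e_9)$. It therefore conjugates $R_{12}$ into an $R_3$ gate on three modes and the identity on the other nine. Using the extra modes, replace every $R_3$ layer by $R_4$ layers, an $R_{12}$ layer and signed permutations.

For $h\in\{4,12\}$, let $H$ be the Paley matrix of order $h$, with rows negated so that its first column is all ones. Then
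$$H\operatorname{diag}(-1,1,\dots,1)H^T=hR_h,\qquad HH^T=hI .$$
In an $R_h$ layer, group the untouched modes into $h$-tuples, which is possible because $h\mid12N$. The two identities express $h$ times the layer as a product of two factors, equivalent to direct sums of copies of $H$ and of $H^T$ respectively. Absorb the remaining signed permutations into neighboring factors. ∎

Write $L=L_1\cdots L_\ell$ and $\nu=12N$. Let $h_j$ be the order of $H_j$, and put
$$\mathcal A=[h_1]\times\dots\times[h_\ell].$$
Let $\widehat H_j$ be the matrix indexed by $\mathcal A$ that acts as $H_j$ on coordinate $j$ and as the identity on the others. Unwanted copies of a fixed matrix will appear in the construction, and we need its permanent to be nonzero.

**Lemma 11.** *There are diagonal sign matrices $D_1,\dots,D_\ell$ such that $Z=\widehat H_1D_1\cdots\widehat H_\ell D_\ell$ has nonzero permanent.*

*Proof.* For square matrices $X,Y$ of order $t$ and a uniformly random diagonal sign matrix $D$,
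$$\mathbb E\,[\det(D)\operatorname{Per}(XDY)]=\operatorname{Per}(X)\operatorname{Per}(Y).$$
Indeed, $\mathbb E[\det(D)\varphi(D)]$ keeps exactly the monomials in which every exponent is odd, and the only such monomial of degree $t$ is $x_1\cdots x_t$. Each $\operatorname{Per}(\widehat H_j)$ is a power of $\operatorname{Per}(H_j)$ and so is nonzero. We can therefore choose $D_1,\dots,D_{\ell-1}$ one at a time and take $D_\ell=I$. ∎

The matrix $Z$ has constant size and does not depend on the input.

### 4.3 Lifting to a Hadamard Matrix

**Lemma 12.** *For every prime $p\equiv3\pmod4$ with $p>\nu$, one can construct, in time polynomial in $p$, a Hadamard matrix $\mathcal H_p$ of order $|\mathcal A|(p^3+1)^\ell$ such that*
$$\operatorname{Per}(\mathcal H_p)\equiv\operatorname{Per}(L)^{|\mathcal A|}\,\operatorname{Per}(Z)^{\,p-\nu+2^\ell-1}\pmod p. \tag{2}$$

*Proof.* Let $q=p^3$ and take $\tau$ as in Lemma 9. The index set is
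$$\Omega=\mathcal A\times(\mathbb F_q\cup\{\infty\})^\ell .$$
We call $(a_j,x_j)$ the $j$th *register* of a point $(a,x)$.

A matrix is *$j$-local* if it vanishes on pairs that differ outside register $j$, and each of the resulting diagonal blocks is Hadamard. If $B_j$ is $j$-local for each $j$, then $B_1\cdots B_\ell$ is Hadamard. To see this, note that each factor is a multiple of an orthogonal matrix. Also, each entry of the product is a single term $\pm1$, because register $j$ can change only at step $j$. This is the generalized Kronecker product of [11, 15], iterated. We will choose the factors $B_j$ to be invariant under a group.

*The group.* Let
$$\Gamma=\{g\in\mathbb F_q^\ell:\ \tau(g_1+\dots+g_\ell)=0\}$$
act by translating $x$, with $\infty$ fixed. The *type* of $(a,x)$ is the set $S=\{j:x_j=\infty\}$. The orbits of a given nonempty type are labelled by $a\in\mathcal A$, since a coordinate in $S$ can absorb the constraint on $g$. The orbits of empty type are labelled by pairs $(a,s)$, where $s=\tau(\sum_jx_j)\in\mathbb F_p$.

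*The basic factors.* Let $M_j$ act as $H_j\otimes Q$ on register $j$ and as the identity elsewhere. It is invariant and $j$-local.

A nonzero entry of $M_j^*$ between different types must add or remove $j$. If it removes $j$, it is a sum of $p^2$ or $p^3$ equal terms, since $Q_{\infty,y}=1$. Hence, with types ordered by size, all the $M_j^*$ are block upper triangular modulo $p$. Their diagonal blocks are as follows.

- On a type containing $j$, the block is $\widehat H_j$, since $Q_{\infty,\infty}=1$.
- On a nonempty type not containing $j$, the block is $\widehat H_j$, since $\sum_{y\in\mathbb F_q}Q_{x,y}=1$.
- On the empty type, the entry from $(a,s)$ to $(a',s')$ is
$$(\widehat H_j)_{a,a'}\sum_{\tau(z)=s'-s}\bigl(\delta_{z,0}+\chi(z)\bigr)\equiv(\widehat H_j)_{a,a'}\,\delta_{s,s'}$$
by Lemma 9. So the block is $\widehat H_j\otimes I_p$ modulo $p$.

*Inserting the circuit.* Identify the $\nu$ modes of $L$ with $\nu$ values of $s$, and call the corresponding orbits *active*. Fix all $a_i$ with $i\ne j$, and consider the active labels $(a_j,s)$. On these labels, both $H_j\otimes I_\nu$ and $I_{h_j}\otimes L_j$ are equivalent to a direct sum of $\nu$ copies of $H_j$. Signed permutations of the labels $(a_j,s)$, applied on the left and on the right, therefore turn the first matrix into the second.

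These signed permutations lift to $\Omega$. Fix $\xi$ with $\tau(\xi)=1$. To send $(a_j,s)$ to $(a_j',s')$, replace register $j$ by
$$(a_j',\ x_j+(s'-s)\xi)$$
and attach the prescribed sign. This maps orbits bijectively to orbits, commutes with $\Gamma$, and changes only register $j$. Extend the lifts by the identity on all inactive orbits.

Multiply $M_j$ on the left and right by these lifts. Then multiply each inactive column $(a,x)$ by $(D_j)_{a,a}$. The result $B_j$ is invariant and $j$-local. Modulo $p$, the matrix $B_j^*$ is still block triangular. Its diagonal blocks are $I_{\mathcal A}\otimes L_j$ on the active orbits, together with one copy of $\widehat H_jD_j$ for each of the $p-\nu$ unused values of $s$ and each of the $2^\ell-1$ nonempty types.

Set $\mathcal H_p=B_1\cdots B_\ell$. Modulo $p$, its orbit matrix is block triangular with $|\mathcal A|$ copies of $L$ and $p-\nu+2^\ell-1$ copies of $Z$ on the diagonal. Lemma 8 gives (2). ∎

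### 4.4 Main Result

*Proof of Theorem 7.* Given a 0–1 matrix $A$, construct $O$ and $L$. The matrix $L$ has integer entries of magnitude at most $\lambda$, and $\operatorname{Per}(L)=\lambda^\nu\operatorname{Per}(O)\ge0$. So $\operatorname{Per}(L)^{|\mathcal A|}$ is a nonnegative integer with $O(\nu\log\nu)$ bits.

Query $\operatorname{Per}(\mathcal H_p)$ for all primes $p\equiv3\pmod4$ with
$$\max(\nu,|\operatorname{Per}(Z)|)<p\le y .$$
By the prime number theorem for this progression, some $y$ polynomial in $\nu$ makes the product of these primes exceed $(\nu!\,\lambda^\nu)^{|\mathcal A|}$.

The number $\operatorname{Per}(Z)$ is invertible modulo each of these primes. Hence (2) and the Chinese remainder theorem determine $\operatorname{Per}(L)^{|\mathcal A|}$. Its nonnegative root gives $\operatorname{Per}(L)$, and from it $\operatorname{Per}(O)$ and $\operatorname{Per}(A)$. ∎

## 5 Permanents Modulo an Integer

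A matrix over $\mathbb Z/m\mathbb Z$ is orthogonal if $OO^T=I$ in that ring. Besides Valiant's algorithm for powers of 2, there is the following tractable case.

**Theorem 13** (Kogan [17]). *The permanent of an orthogonal matrix over a field of characteristic 3 is computable in polynomial time.*

We show that these two algorithms account for all the easy moduli.

**Theorem 14.** *Fix $m\ge2$. The permanent of an orthogonal matrix over $\mathbb Z/m\mathbb Z$ is*

1. *computable in polynomial time if $m=2^a$ or $m=3\cdot2^a$;*
2. *$\mathsf{Mod}_p\mathsf P$-hard if a prime $p\ge5$ divides $m$;*
3. *$\mathsf{Mod}_3\mathsf P$-hard if $9$ divides $m$.*

Part 3 rests on the following reduction.

**Theorem 15.** *Given a nonnegative matrix $A$, one can compute in polynomial time an orthogonal matrix $O$ over $\mathbb Z[1/2]$, an integer $k$ and a sign $\varepsilon$ such that*
$$16^k\operatorname{Per}(O)\equiv4^k+3\varepsilon\operatorname{Per}(A)\pmod9 .$$

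### 5.1 A Circuit of Depth Two

Let $G$ be a connected 4-regular bipartite multigraph with $k$ vertices on each side. Put one mode on each edge. Let $O_G$ be the circuit that applies $K$ at every left vertex and then at every right vertex.

Write $F(G')$ for the number of 2-factors of a multigraph $G'$, that is, edge sets in which every vertex has degree two. The graph with no vertices has one 2-factor.

**Lemma 16.** *With $\mu$ ranging over all matchings of $G$, including the empty one,*
$$16^k\operatorname{Per}(O_G)=4^k+\sum_\mu\left(\tfrac32\right)^{|\mu|}F\bigl(G-V(\mu)\bigr).$$

*Proof.* Multiplying the four rows of $K$ gives
$$16\,\varphi(K)(x_1x_2x_3x_4)=8x_1x_2x_3x_4-2\sum_{i<j}x_i^2x_j^2+\sum_ix_i^4 .$$
Let $\psi_w$ be this polynomial in the four edges at a vertex $w$. Since $K$ is symmetric, (1) gives
$$16^{2k}\operatorname{Per}(O_G)=\Bigl\langle\prod_{v\text{ right}}\psi_v,\ \prod_{u\text{ left}}\psi_u\Bigr\rangle .$$

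In a monomial that occurs on both sides, the four exponents at each vertex have the same parity. Since $G$ is connected, either all exponents are odd or all are even. The odd case contributes $8^{2k}$.

In the even case, the edges with exponent four form a matching $\mu$, and the edges with exponent two form a 2-factor of $G-V(\mu)$. That 2-factor has $2(k-|\mu|)$ vertices and equally many edges. Including the factorials in the bilinear form, the contribution is
$$24^{|\mu|}(-2\cdot2)^{2(k-|\mu|)}=16^k(3/2)^{|\mu|}.$$
Dividing by $16^k$ proves the lemma. ∎

Modulo 9, only matchings with at most one edge matter. Their contributions are governed by a single residue $\pi(G)$. Up to sign, this is the *graph permanent* of Crump, DeVos and Yeats [9], who proved that it does not depend on the vertices deleted; see also [19]. We need the signs and a congruence modulo 9, and we derive both from the graph polynomial used by Alon and Tarsi [3].

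**Lemma 17.** *The residue $\pi(G)=F(G-u-v)\bmod3$ is the same for every left vertex $u$ and right vertex $v$. Moreover, $3\mid F(G)$ and*
$$16^k\operatorname{Per}(O_G)\equiv4^k+3\pi(G)\pmod9 .$$

*Proof.* Let $f=\prod(z_u-z_v)$, the product being over all edges $uv$ with $u$ on the left. For an integer vector $\delta$, let $c(\delta)$ be the coefficient of $\prod_wz_w^{2+\delta_w}$ in $f$. Write $e_w$ for the unit vector at $w$.

Expand $f$, and record the edges from which the left variable is chosen. This gives
$$c(0)=F(G),\qquad c(2e_v-2e_u)=F(G-u-v)\quad(u\text{ left},\ v\text{ right}).$$
The signs are positive because the number of right variables chosen is even in both cases. Reversing all $4k$ choices shows that $c(-\delta)=c(\delta)$.

Since $f$ is translation invariant, $\sum_w\partial f/\partial z_w=0$. Comparing coefficients, for every $\delta$ with all $\delta_w\ge-2$,
$$\sum_w(3+\delta_w)\,c(\delta+e_w)=0. \tag{3}$$

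For any two distinct vertices, put $\pi_{uv}=c(2e_v-2e_u)$, so that $\pi_{uv}=\pi_{vu}$. For distinct $u,v,w$, apply (3) with $\delta=2e_v-2e_u-e_w$. The term at $v$ vanishes because $f$ has degree four in $z_v$. What remains is
$$\pi_{uv}\equiv c(2e_v-e_u-e_w)\pmod3 .$$
The right side is symmetric in $u$ and $w$, so $\pi_{uv}\equiv\pi_{wv}$. Hence all the $\pi_{uv}$ have the same residue $\pi=\pi(G)$.

Next, (3) with $\delta=e_v-2e_u$ gives $c(e_v-e_u)\equiv-\pi\pmod3$. Finally, (3) with $\delta=-e_u$ gives
$$F(G)=-\tfrac32\sum_{v\ne u}c(e_v-e_u)\equiv\tfrac32(2k-1)\pi\pmod9 .$$
Since $G$ has $4k$ edges, the sum in Lemma 16 is congruent to
$$\tfrac32(2k-1+4k)\,\pi\equiv-\tfrac32\pi\equiv3\pi\pmod9.\qquad∎$$

### 5.2 Networks of Projectors

It remains to show that $\pi(G)$ is hard to compute. Let $V=\mathbb F_3^2$, with basis $|0\rangle,|1\rangle$, and decompose
$$V\otimes V=\mathrm{Sym}\oplus\mathrm{Alt}$$
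into its symmetric and antisymmetric parts. These have dimensions three and one. Let $P=\frac12(I+\mathrm{SWAP})$ be the projector onto $\mathrm{Sym}$. Since $\frac12=-1$ in $\mathbb F_3$,
$$\langle y_1y_2|P|x_1x_2\rangle=\begin{cases}(-1)^j&\text{if }x_1+x_2=y_1+y_2=j,\\0&\text{otherwise.}\end{cases} \tag{4}$$

A *network* is a collection of $P$ gates joined by wires from outputs to inputs, with some external input and output wires. Feedback is allowed. Its operator is obtained by summing, over all 0–1 labellings of the internal wires, the product of the gate entries. Crossing wires permutes tensor factors, and feeding an output back to its input takes a partial trace. We call a network *connected* if its gates form a connected graph and every wire meets a gate.

Over $\mathbb C$, computation with such projectors is the singlet/triplet model of [13, 20]. The construction below is specific to characteristic 3.

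**Lemma 18.** *From a connected network $\mathcal N$ with two inputs and two outputs, one can construct a connected 4-regular bipartite multigraph $G$ with $\pi(G)=\langle00|\mathcal N|00\rangle$. It has two vertices $u,v$ joined by exactly two edges.*

*Proof.* Replace each gate by a right vertex that receives its two input wires and a left vertex that emits its two output wires. Join these two vertices by two parallel edges. Let the external inputs start at a new left vertex $u$, and let the external outputs end at a new right vertex $v$. Join $u$ and $v$ by two parallel edges.

A 2-factor of $G-u-v$ selects a set of internal wires. Label these wires 1 and all other wires 0. At each gate, the number $j$ of selected inputs must equal the number of selected outputs. There are then $\binom2{2-j}\equiv(-1)^j\pmod 3$ ways to select parallel edges at that gate. These are exactly the weights (4). ∎

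A *cable* is an ordered pair of wires. Our one nontrivial gadget exchanges two cables if the second is symmetric.

**Lemma 19.** *There is a connected network $\Theta$ on two cables that acts as $-I$ on $\mathrm{Sym}\otimes\mathrm{Alt}$ and exchanges the two cables on $\mathrm{Sym}\otimes\mathrm{Sym}$.*

The proof is in Appendix B. We now count perfect matchings, using the fact that a closed symmetric cable has weight $\dim\mathrm{Sym}=3=0$.

**Lemma 20.** *Let $A$ be a nonnegative sparse $n\times n$ matrix with edge set $\mathcal E$. One can construct in polynomial time a connected network with two inputs and two outputs whose operator is $(-1)^{|\mathcal E|-n}\operatorname{Per}(A)\,P$.*

*Proof.* For each vertex $w$, create six cables $w_1,\dots,w_6$. Begin each with a $P$ gate, so that each carries $\mathrm{Sym}$. Let $\rho_w$ be the cyclic shift that moves the contents of $w_i$ to $w_{i+1}$.

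For each edge $ww'$ in turn, take a new cable $d$. Apply $\Theta$, with $d$ as its second cable, to
$$w_1,\ w_2,\ \dots,\ w_6,\ w_1,\ w'_1,\ \dots,\ w'_6$$
in this order. Then feed the output of $d$ back to its input. The partial trace over $d$ has two parts.

- If $d$ carries $\mathrm{Alt}$, each of the thirteen gadgets acts as $-I$. This part contributes $-I$.
- If $d$ carries $\mathrm{Sym}$, all thirteen gadgets are exchanges. The first seven apply $\rho_w$ and restore $d$. The last six cyclically shift $d,w'_1,\dots,w'_6$, and tracing out $d$ leaves $\rho_{w'}$. This part contributes $\rho_w\rho_{w'}$.

After all edges are processed, the operator on the vertex cables is
$$\prod_{ww'\in\mathcal E}(\rho_w\rho_{w'}-I)=\sum_{\mathcal E'\subseteq\mathcal E}(-1)^{|\mathcal E|-|\mathcal E'|}\bigotimes_w\rho_w^{\deg_{\mathcal E'}(w)} .$$

Now feed each of $w_2,\dots,w_6$ back to itself, for every $w$. The exponents above lie in $\{0,1,2,3\}$. For $j=0,2,3$, the permutation $\rho_w^j$ has a cycle that avoids $w_1$, and this cycle contributes a factor $\dim\mathrm{Sym}=0$. For $j=1$, the partial trace is the identity on $\mathrm{Sym}$.

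So only perfect matchings $\mathcal E'$ survive. The operator on the $2n$ remaining cables is $(-1)^{|\mathcal E|-n}\operatorname{Per}(A)\,P^{\otimes2n}$, and joining these cables in series gives the required operator.

The network is connected. Every vertex has an edge, whose cable $d$ links the six cables of that vertex, and the series connection links the different vertices. ∎

### 5.3 The Dichotomy

*Proof of Theorem 15.* Apply Lemmas 2, 20 and 18 in turn. Since $\langle00|P|00\rangle=1$, we obtain a graph $G$ with $\pi(G)\equiv\varepsilon\operatorname{Per}(A)\pmod3$ for a known sign $\varepsilon$. Take $O=O_G$ and apply Lemma 17. ∎

*Proof of Theorem 14.* Part 1 follows from Theorems 1 and 13 and the Chinese remainder theorem.

For parts 2 and 3, let $p$ be the prime in question and write $m=p^em'$ with $p\nmid m'$. Given a matrix $A$ over $\mathbb F_p$, lift its entries to $\{0,\dots,p-1\}$. Construct $O$ by Theorem 3 if $p\ge5$, and by Theorem 15 if $p=3$.

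The denominators of $O$ are prime to $p$. So there is a matrix over $\mathbb Z/m\mathbb Z$ that equals $O$ modulo $p^e$ and $I$ modulo $m'$, and this matrix is orthogonal. Its permanent determines $\operatorname{Per}(O)\bmod p^e$. That in turn determines $\operatorname{Per}(A)\bmod p$, where for $p=3$ we use $e\ge2$. Theorem 1 completes the proof. ∎

## 6 Unitary Matrices over Finite Fields

A matrix $U$ over $\mathbb F_{q^2}$ is *unitary* if $U\overline U^{\,T}=I$, where the bar raises each entry to the $q$th power. (In [16], the word "unitary" refers to what we call orthogonal.) For this class, characteristic 3 is no longer exceptional.

**Corollary 21.** *For every power $q$ of an odd prime $p$, the permanent of a unitary matrix over $\mathbb F_{q^2}$ is $\mathsf{Mod}_p\mathsf P$-hard.*

*Proof.* Orthogonal matrices over $\mathbb F_p$ are unitary, so Theorem 14 covers $p\ge5$.

Let $p=3$, and choose $\zeta\in\mathbb F_{q^2}$ of order $q+1$, so that $\zeta^2\neq1$. Take the graph $G$ from the proof of Theorem 15, with $u,v$ as in Lemma 18. Between the two stages of $O_G$, multiply each of the two modes joining $u$ and $v$ by $\zeta$. The resulting matrix $U$ is unitary.

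Let $F_j$ count the 2-factors of $G$ that use exactly $j$ of these two edges. Repeat the expansion of Lemma 16 with $\zeta$ as an indeterminate, and reduce modulo 3. This gives
$$\operatorname{Per}(U)=\zeta^2+F_0+\zeta^2F_1+\zeta^4F_2 .$$
Here $F_2=F(G-u-v)\equiv\pi(G)$. Taking complements of 2-factors shows $F_0=F_2$. Since $3\mid F(G)$, we also have $F_1\equiv\pi(G)$. Therefore
$$\operatorname{Per}(U)=\zeta^2+(1-\zeta^2)^2\,\pi(G),$$
which determines $\pi(G)$ and hence $\operatorname{Per}(A)\bmod3$. ∎

## 7 Open Problems

The reduction for Hadamard matrices makes one query for each of many primes, and it needs their exact residues. Can it be done with a single query? Is it hard to determine the sign of the permanent of a Hadamard matrix, or to approximate it multiplicatively? For rational orthogonal matrices such questions reduce to the unrestricted case, because the factor in Theorem 3 is positive and known.

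It would also be interesting to have a version of Theorem 14 for Hadamard matrices. Lemma 12 requires the prime to grow with the instance, so it does not address a fixed modulus.

## A The Single-Mode Gadget (Proof of Lemma 5)

Call the ancillas $a,b,c$, and put $t=a+b+c$ and $r=ab+bc+ca$. We want the coefficient of $abc$, so we may work modulo $a^2,b^2,c^2$. Then $t^2=2r$ and $tr=3abc$.

With $s=x+t$, we have $\varphi(R_4)\,x=(x-t)/2$ and
$$\varphi(R_4)(abc)=abc-\tfrac12sr+\tfrac14s^2t-\tfrac18s^3=\tfrac18\left(2abc-2xr-x^2t-x^3\right).$$
Multiply this by $\bigl((x-t)/2\bigr)^j$ and take the coefficient of $abc$. For $j=0,1,2$ the results are
$$\frac28=\frac14,\qquad\frac{2+6}{16}\,x=\frac x2,\qquad\frac{2+12-6}{32}\,x^2=\frac{x^2}4.\qquad∎$$

## B The Exchange Gadget (Proof of Lemma 19)

Call the cables $c=(c_1,c_2)$ and $d=(d_1,d_2)$. Let $t$ exchange the wires $c_2$ and $d_1$, and let $s$ exchange $d_1$ and $d_2$. Write $P_c$ for $P$ applied to $c$, and define
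$$M=P_c\,t\,s\,P_c,\qquad\Theta=M^{12}.$$
The network $\Theta$ is connected: wire $c_1$ joins consecutive gates, and the 3-cycle $ts$ routes both wires of $d$ through gates.

We first analyze $M$ over $\mathbb Q$, on the space $\mathrm{Sym}\otimes V\otimes V$. It commutes with the diagonal action of $\mathrm{SL}_2$. By the Clebsch–Gordan rule, this space is $W_+\oplus W_-$, where:

- $W_+$ is the part of $\mathrm{Sym}\otimes\mathrm{Sym}$ that is symmetric under exchange of the cables. It consists of one copy of spin 2 and one of spin 0.
- $W_-$ is the sum of $\mathrm{Sym}\otimes\mathrm{Alt}$ and the antisymmetric part of $\mathrm{Sym}\otimes\mathrm{Sym}$. It consists of two copies of spin 1.

Both summands are preserved by $M$. The lemma says exactly that, modulo 3, $M^{12}$ is $I$ on $W_+$ and $-I$ on $W_-$.

Write $M=Xs$ with $X=P_ctP_c$. On the three wires $c_1,c_2,d_1$, the space $\mathrm{Sym}\otimes V$ is the sum of spin $\frac32$ and spin $\frac12$. The operator $X$ is the identity on the four-dimensional spin-$\frac32$ part, which consists of the fully symmetric tensors. A permutation of wires with $j$ cycles has trace $2^j$, so on these three wires $\operatorname{tr}X=(4+2)/2=3$. Hence $X=-\frac12$ on the two-dimensional spin-$\frac12$ part.

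On $W_+$ we have $s=I$. Spin 2 arises from $\frac32\otimes\frac12$, and spin 0 from $\frac12\otimes\frac12$. So $M$ has eigenvalue $1$ on spin 2 and $-\frac12$ on spin 0, and
$$(M-I)(2M+I)=0\quad\text{on }W_+. \tag{5}$$

On $W_-$, each of $X$, $s$ and $M$ acts as a $2\times2$ matrix tensored with $I_3$. The matrix for $X$ has eigenvalues $1,-\frac12$, and the matrix for $s$ has eigenvalues $1,-1$. So the matrix $M_0$ for $M$ has determinant $\frac12$. Counting cycles on all four wires gives $\operatorname{tr}M=(4+2)/2=3$. Therefore
$$3=5-\tfrac12+3\operatorname{tr}M_0,$$
and $\operatorname{tr}M_0=-\frac12$. By the Cayley–Hamilton theorem,
$$2M^2+M+I=0\quad\text{on }W_-. \tag{6}$$

The matrix $M$ and the projectors onto $W_\pm$ have entries in $\mathbb Z[1/2]$, so (5) and (6) remain valid over $\mathbb F_3$. There, (5) becomes $(M-I)^2=0$, which gives $M^3=I$ on $W_+$. Equation (6) becomes $M^2=M+I$, which gives $M^4=3M+2I=-I$ on $W_-$. Hence $M^{12}$ is $I$ on $W_+$ and $-I$ on $W_-$. ∎
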